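\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\raj}{{\restriction}}
\newcommand{\da}{\downarrow}
\newcommand{\Leq}{\equiv^{L}}

\begin{document}

\title[Independence as a limit]{Independence as a limit in metric abstract elementary classes with perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a homogeneous metric abstract elementary class with perturbations which is weakly simple and $d^p$-superstable and whose type spaces are complete. Hirvonen and Hyttinen proved that independence in $\K$ is the same as $\e$-independence for all $\e>0$, and that every type is free over a countable subset of its domain. We give a short proof, by showing that the free extension of a Lascar strong type is the uniform limit of the free extensions of its restrictions to finite sets. As an application we recover their characterisation of independence by Lascar $\e$-splitting.
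\end{abstract}

\maketitle

\section{Introduction}

In a metric structure a type can seldom be expected to be free over a finite set, since already the limit of a convergent sequence may depend on infinitely many of its terms. What one can expect is freeness up to a given error. For compact abstract theories this idea was developed by Ben Yaacov \cite{BY05,BY06}, and there exact independence is recovered from approximate independence by compactness.

Hirvonen and Hyttinen \cite{HH} studied the question without compactness, in their framework of \emph{metric abstract elementary classes with perturbations} \cite{HH12}. They defined a relation $a\da^\e_AB$ and compared it with the independence relation $a\da_AB$ of Hyttinen and Shelah \cite{HS}. Their main result concerns homogeneous, weakly simple, $d^p$-superstable classes with complete type spaces. It says that, for arbitrary $A$ and $B$,
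\[
a\da_AB\quad\text{if and only if}\quad a\da^\e_AB\ \text{ for all }\e>0,
\]
and that for all $a$ and $A$ we have $a\da_{A_0}A$ for some countable $A_0\subseteq A$, so that the class is simple \cite[Corollaries 6.9, 5.16 and 5.17]{HH}.

The proof in \cite{HH}, which is the only earlier one we know, develops a calculus for $\da^\e$. It establishes local character by a tree construction, then several approximate forms of transitivity, stationarity and extension, and finally base monotonicity by way of Lascar $\e$-splitting. The equivalence is proved first over finite sets, then over countable sets and then in general.

The proof given here needs none of this calculus. Write $a^A$ for the global free extension of the Lascar strong type of $a$ over $A$. We prove the formula
\[
a^A=\lim\{a^C: C\subseteq A\text{ finite}\},
\]
and read off both directions of the equivalence from it. The formula rests on one inequality: if $N\supseteq C$ contains enough Morley sequences, then the distance between $a^C$ and $b^C$ is at most the distance between the types of $a$ and $b$ over $N$. This turns the distance of Lascar types into an ordinary distance of types. It also lets us prove convergence by diagonalising against a dense set of types over $N$, so that a single chain takes the place of the tree.

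Several ingredients are borrowed. Taking a limit of free extensions occurs in \cite[Lemma 5.13]{HH}, where it gives extension over countable sets. The device of extending the type of a pair, in Theorem~\ref{limit}(ii) below, is from \cite[Corollary 5.14]{HH}. The arguments with Morley sequences are standard in stability theory, and the diagonalisation is of the kind familiar from K\"onig's theorem and from the non-existence of saturated models of unsuperstable theories in cardinals of cofinality $\omega$; see \cite{Sh}. We use the definitions of \cite{HH} but none of its lemmas.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:hom} lists the facts we quote from \cite{HS} and draws three consequences which do not involve the metric. Section~\ref{sec:main} contains the proof of the main result, Theorems~\ref{limit} and~\ref{main}. In section~\ref{sec:split}, on which nothing earlier depends, we deduce the two theorems of \cite{HH} on Lascar $\e$-splitting.

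\section{Assumptions and notation}\label{sec:pre}

Our assumptions are those of \cite{HH}. Thus $\K$ is a homogeneous metric abstract elementary class with perturbations, with arbitrarily large models, joint embedding, amalgamation and the perturbation property; see \cite{HH12}. It has complete type spaces and is $d^p$-superstable and weakly simple. The last three notions are recalled below.

We work in a monster model $\M$. Sets are small subsets of $\M$, tuples are finite, and juxtaposition denotes union or concatenation. We write $a\equiv_Ab$ if the Galois types $t^g(a/A)$ and $t^g(b/A)$ are equal, that is, if an automorphism fixing $A$ pointwise takes $a$ to $b$. We omit $A$ when it is empty. By homogeneity, a map between sets which preserves the types of all tuples extends to an automorphism. Also, every coherent family of types over the finite subsets of a set is realised \cite[Lemma 1.1]{HS}.

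Let $d^p(a,b)\in[0,\infty]$ be the infimum of those $\e$ for which there are $\e$-automorphisms $f$ and $g$ with $f(a)$ within $\e$ of $b$ and $g(b)$ within $\e$ of $a$, in each coordinate. We need only the following basic properties of this distance \cite{HH12}.
\begin{itemize}
\item[(D1)] It is symmetric, depends only on the types of $a$ and $b$ over $\emptyset$, and vanishes exactly when $a\equiv b$.
\item[(D2)] It does not increase if coordinates are deleted, repeated or permuted in the same way in both tuples.
\item[(D3)] For every $\e>0$ there is $\delta>0$ such that, for tuples of any length, $d^p(a,b)\le\delta$ and $d^p(b,c)\le\delta$ imply $d^p(a,c)\le\e$.
\end{itemize}
The distance of types over a set $X$ is
\[
d^p_X(a,b)=\sup\{d^p(ac,bc):c\in X\}.
\]
\emph{Completeness of type spaces} means that Cauchy sequences of types over $\emptyset$ converge. The class is \emph{$d^p$-superstable} if, for all large enough $\kappa$, the space of types over any set of size at most $\kappa$ has a dense subset of size at most $\kappa$.

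A \emph{global type} $p$ is a family of types $p\raj X$, one over each set $X$, coherent under restriction. We write $d^p_X(p,q)$ for the distance between $p\raj X$ and $q\raj X$, and put $d^p_\M(p,q)=\sup_Xd^p_X(p,q)$. Both $d^p_X$ and $d^p_\M$ satisfy (D3) and separate distinct types, so limits are unique. Convergence of global types always refers to $d^p_\M$. The following is a version of \cite[Fact 2.2]{HH}.

\begin{lemma}\label{complete}
Every Cauchy net of global types converges.
\end{lemma}

\begin{proof}
The uniformity has a countable base, so it is enough to consider a Cauchy sequence $(p_n)$. Given a tuple $c$, let $a_n\models p_n\raj c$. The types of the $a_nc$ over $\emptyset$ converge to the type of some $a'c'$. By (D2) and (D1), $c'\equiv c$, so we may take $c'=c$. Thus $p_n\raj c$ converges for each $c$. These limits are coherent by (D2), and so define a global type $p$.

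Given $\e$, take $\delta$ as in (D3) and $k$ such that $d^p_\M(p_n,p_m)\le\delta$ for $n,m\ge k$. For each $c$ there is $m\ge k$ with $d^p_c(p_m,p)\le\delta$. Hence $d^p_c(p_n,p)\le\e$ for all $c$ and all $n\ge k$.
\end{proof}

\section{Using free extensions from homogeneous model theory}\label{sec:hom}

In this section we treat $\M$ as a discrete homogeneous structure, with a predicate for each type over $\emptyset$. It is stable in every large $\kappa$ with $\kappa^\omega=\kappa$, because each type is the limit of a sequence from a dense set. So the results of \cite{HS} apply. Let $\lambda(\K)$ be the least cardinal in which it is stable.

A type $t^g(a/D)$ \emph{splits strongly} over $C\subseteq D$ if there are $c_0,c_1\in D$ which begin an infinite $C$-indiscernible sequence and satisfy $ac_0\not\equiv ac_1$. The cardinal $\kappa(\K)$ is the least one which is not the length of a strongly splitting chain. It is infinite, as $a$ may have any finite length. The relation $a\da_AB$ holds if there is $C\subseteq A$ with $|C|<\kappa(\K)$ such that $t^g(a/AB)$ has, over every $D\supseteq AB$, an extension which does not split strongly over $C$. A set is independent if all its tuples are. The class is \emph{simple} if $a\da_AA$ for all $a$ and $A$, and \emph{weakly simple} if this holds for finite $A$.

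We write $a\Leq_Ab$ if $a$ and $b$ have the same Lascar strong type over $A$, that is, if they are related by every $A$-invariant equivalence relation with boundedly many classes.

\begin{fact}[Hyttinen--Shelah \cite{HS}]\label{facts}\leavevmode
\begin{itemize}
\item[(i)] (monotonicity) $a\da_AB$ implies $a\da_{A'}B'$ whenever $A\subseteq A'\subseteq B'\subseteq B$.
\item[(ii)] (extension) If $A\subseteq B\subseteq D$ and $a\da_AB$, then $b\da_AD$ for some $b\equiv_Ba$.
\item[(iii)] (symmetry) If $a\da_Ab$ and $b\da_AA$, then $b\da_Aa$.
\item[(iv)] (stationarity) If $a\Leq_Ab$, $a\da_Ac$ and $b\da_Ac$, then $a\equiv_{Ac}b$.
\item[(v)] If $a\da_Abc$ and $b\Leq_Ac$, then $ab\equiv_Aac$.
\item[(vi)] There are boundedly many Lascar strong types over any set, and at most $\lambda(\K)$ over a finite set.
\item[(vii)] Given an infinite indiscernible sequence and a type over a finite set, either fewer than $\lambda(\K)$ terms realise the type or fewer than $\lambda(\K)$ fail to realise it.
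\item[(viii)] If $\kappa(\K)=\omega$ and $|A|\ge\lambda(\K)$, there are at most $|A|$ types over $A$.
\end{itemize}
\end{fact}

Items (i)--(v) are from Section 3 of \cite{HS}; see in particular Lemma 3.2 and Corollary 3.7. Items (vi)--(viii) are in 1.6--1.7, 1.2 and 1.15 of that paper.

Call $R\supseteq B$ a \emph{set of representatives over $B$} if it realises every Lascar strong type over $B$. Such sets exist by (vi). For such an $R$, $a\equiv_Rb$ implies $a\Leq_Bb$, since an automorphism over $R$ fixes a member of the class of $a$.

\begin{lemma}\label{ext}
If $A\subseteq B$ and $a\da_AB$, then for every $X$ there is $b\Leq_Ba$ with $b\da_ABX$.
\end{lemma}

\begin{proof}
Let $R$ be a set of representatives over $B$. By extension, after moving $R$ by an automorphism over $B$, we have $a\da_AR$. By extension again there is $b\equiv_Ra$ with $b\da_ARX$.
\end{proof}

\begin{definition}
Suppose $a\da_AA$. The global type $a^A$ is given by $a^A\raj X=t^g(b/X)$, where $b\Leq_Aa$ and $b\da_AX$.
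\end{definition}

This is well defined by Lemma~\ref{ext}, stationarity and monotonicity. By weak simplicity, $a^C$ exists whenever $C$ is finite. We note three properties.
\begin{itemize}
\item[(F1)] The type $a^A$ depends only on the Lascar strong type of $a$ over $A$. Its formation commutes with automorphisms and with passing to subtuples.
\item[(F2)] It extends $t^g(a/A)$ and does not split strongly over $A$. Every realisation $b$ of $a^A\raj AB$ satisfies $b\da_AB$, and if $a\da_AB$ then $a$ is such a realisation.
\item[(F3)] If $A\subseteq B$ and $a\da_AB$, then $a^B=a^A$.
\end{itemize}
The first two follow directly from the definitions. For the third, the tuple $b$ of Lemma~\ref{ext} realises both $a^A\raj X$ and $a^B\raj X$.

We will mostly use symmetry in the following form.

\begin{lemma}\label{swap}
If $C$ is finite, $a'\models a^C\raj e$ and $e'\models e^C\raj a$, then $a'e\equiv ae'$.
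\end{lemma}

\begin{proof}
We may assume that $a'\Leq_Ca$ and $a'\da_Ce$. By symmetry, $e\models e^C\raj a'$. Let $e''\models e^C\raj Caa'$. Then $a'e\equiv a'e''\equiv ae''\equiv ae'$, where the middle step is Fact~\ref{facts}(v).
\end{proof}

\begin{definition}
A set $N$ is \emph{full} if $|N|>\lambda(\K)$ and $N$ realises $e^C\raj X$ for every tuple $e$, every finite $C\subseteq N$ and every set $X$ with $|X|<|N|$.
\end{definition}

Note that $X$ need not be contained in $N$, and that automorphic images of full sets are full.

\begin{lemma}\label{full}
Every set of size $\kappa>\lambda(\K)$ is contained in a full set of size $\kappa$.
\end{lemma}

\begin{proof}
Fix $e$ and a finite $C$, and let $R$ be a set of representatives over $C$. If $u\equiv_Rv$, then $ur\Leq_Cvr$ for all $r\in R$. So by Fact~\ref{facts}(v), $ue'\equiv_Rve'$ for $e'\models e^C\raj Ruv$. It follows, by induction on the length of subsequences, that any sequence with $e_i\models e^C\raj(R\cup\bigcup_{j<i}e_j)$ is indiscernible over $R$.

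Take such a sequence $(e_i)_{i<\kappa}$. For any tuple $x$ it can be continued by $\kappa$ further terms which also realise $e^C\raj x$. By Fact~\ref{facts}(vii), fewer than $\lambda(\K)$ of the $e_i$ fail to realise $e^C\raj x$. Hence if $|X|<\kappa$, at most $|X|+\lambda(\K)<\kappa$ of them fail to realise $e^C\raj X$.

Over the finite subsets $C$ of a set of size $\kappa$ there are at most $\kappa$ types $e^C$, by Fact~\ref{facts}(vi). Add one sequence as above for each of them, and repeat this $\omega$ times.
\end{proof}

\section{Measuring independence by limits}\label{sec:main}

In this section we prove the main result. We first recall Definitions 5.1 and 5.4 of \cite{HH}, where both of the distances below are denoted by $d^p_a$.

\begin{definition}\label{def:eps}\leavevmode
\begin{itemize}
\item[(i)] For finite $C$ and arbitrary $B$, let
\begin{align*}
\rho_C(a,b)&=\sup\{d^p_E(a,b):E\supseteq C\text{ finite},\ E\da_Cab\},\\
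\rho^w_B(a,b)&=\sup\{\rho_C(a,b):C\subseteq B\text{ finite}\}.
\end{align*}
\item[(ii)] The relation $a\da^\e_AB$ holds if every finite subset of $A$ is contained in a finite $C\subseteq A$ for which there is $b\Leq_Ca$ with $b\da_CAB$ and $\rho^w_{AB}(a,b)\le\e$.
\end{itemize}
\end{definition}

The next lemma is the inequality mentioned in the introduction.

\begin{lemma}\label{contract}
If $N$ is full and $C\subseteq N$ is finite, then for all $a$ and $b$,
\[
d^p_C(a,b)\le\rho_C(a,b)=d^p_\M(a^C,b^C)\le d^p_N(a,b).
\]
In particular, $d^p_B(a,b)\le\rho^w_B(a,b)\le d^p_N(a,b)$ for all $B\subseteq N$.
\end{lemma}

\begin{proof}
Let $e$ enumerate a finite set $E\supseteq C$. Applying Lemma~\ref{swap} to $a$ and to $b$ gives
\[
d^p_E(a^C,b^C)=d^p_{e'}(a,b)\qquad\text{whenever }e'\models e^C\raj Cab.
\]
Any such $e'$ contains $C$ and satisfies $e'\da_Cab$, so $d^p_\M(a^C,b^C)\le\rho_C(a,b)$. If $E\da_Cab$ we can take $e'=e$, which gives the reverse inequality. We can always take $e'$ in $N$, so $d^p_\M(a^C,b^C)\le d^p_N(a,b)$. Finally, $d^p_C(a,b)=d^p_C(a^C,b^C)$ by (F2).
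\end{proof}

Now we use superstability. The finite subsets of $A$ are directed by inclusion.

\begin{lemma}\label{cauchy}
For all $a$ and $A$, the net $(a^C: C\subseteq A\text{ finite})$ is Cauchy. If $\kappa(\K)=\omega$, it is eventually constant.
\end{lemma}

\begin{proof}
Suppose it is not Cauchy. By (D3) there are $\e>0$ and finite sets $\emptyset=C_0\subseteq C_1\subseteq\cdots$ such that
\begin{equation}\label{jump}
d^p_\M(a^{C_n},a^{C_{n+1}})>\e\qquad\text{for all }n<\omega.
\end{equation}
Let $\kappa$ be a large cardinal of cofinality $\omega$ and let $N$ be full of size $\kappa$. By $d^p$-superstability there are sets $X_n$, $n<\omega$, each of size less than $\kappa$, such that the types $t^g(x/N)$, with $x$ a tuple from some $X_n$, are dense in the space of types over $N$.

We move the chain into $N$ so that its $n$th step is independent from $X_n$. Let $f_0$ be the identity. Given an automorphism $f_n$ with $D=f_n(C_n)\subseteq N$, let $e$ enumerate $f_n(C_{n+1})$ and let $e'\in N$ realise $e^D\raj DX_n$. Let $f_{n+1}$ be $f_n$ followed by an automorphism over $D$ taking $e$ to $e'$. By homogeneity, $\bigcup_nf_n\raj C_n$ extends to an automorphism. Applying it to $a$ and to the chain preserves \eqref{jump}, so we may assume that
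\[
C_n\subseteq N\quad\text{and}\quad C_{n+1}\da_{C_n}X_n\qquad\text{for all }n<\omega.
\]

Take $\delta$ for $\e$ as in (D3). By density there are $n$ and $x\in X_n$ with $d^p_N(a,x)\le\delta$. By symmetry $x\da_{C_n}C_{n+1}$, so $x^{C_n}=x^{C_{n+1}}$ by (F3). By Lemma~\ref{contract}, this type is within $\delta$ of both $a^{C_n}$ and $a^{C_{n+1}}$. This contradicts \eqref{jump}.

This argument and Lemma~\ref{contract} use nothing about $d^p$ except (D1)--(D3) and the bound on density. If $\kappa(\K)=\omega$, then by Fact~\ref{facts}(viii) these also hold for the discrete distance, which is $0$ if $a\equiv b$ and $1$ otherwise. A net which is Cauchy for that distance is eventually constant.
\end{proof}

\begin{thm}\label{limit}
Let $a$ be a tuple and $A$ any set.
\begin{itemize}
\item[(i)] There is a countable $A_0\subseteq A$ with $a\da_{A_0}A$. In particular $\K$ is simple, and $a^A$ is defined.
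\item[(ii)] If $a^C=b^C$ for all finite $C\subseteq A$, then $a\Leq_Ab$.
\item[(iii)] The net $(a^C:C\subseteq A\text{ finite})$ converges to $a^A$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas~\ref{cauchy} and~\ref{complete} the net has a limit $p$. For $c\in A$, the type $a^C\raj c$ equals $t^g(a/c)$ as soon as $C$ contains $c$. So $p$ extends $t^g(a/A)$.

(i) Choose finite $C_n\subseteq A$ with $a^{C_n}\to p$. If $\kappa(\K)=\omega$, choose them all equal, as Lemma~\ref{cauchy} allows. Then $A_0=\bigcup_nC_n$ is countable and $|A_0|<\kappa(\K)$. Suppose $c_0,c_1$ begin an infinite $A_0$-indiscernible sequence, and let $b_n\models a^{C_n}\raj c_0c_1$ and $b\models p\raj c_0c_1$. By (F2), $b_nc_0\equiv b_nc_1$ for all $n$, so in the limit $bc_0\equiv bc_1$. Thus $p$ does not split strongly over $A_0$. By the definition of $\da$,
\begin{equation}\label{free}
b\da_{A_0}X\qquad\text{whenever }X\supseteq A\text{ and }b\models p\raj X.
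\end{equation}
In particular $a\da_{A_0}A$, and $a\da_AA$ by monotonicity.

(ii) Let $q$ be the limit of the types $(ab)^C$, let $R$ be a set of representatives over $A$, and let $a'b'\models q\raj R$. By (F1), (D2) and the assumption, both $a'$ and $b'$ realise $p\raj R$. Hence $a'\Leq_Ab'$. As $q$ extends $t^g(ab/A)$, we have $a'b'\equiv_Aab$, and so $a\Leq_Ab$.

(iii) Let $N\supseteq A$ be full and let $b\models p\raj N$. For each finite $C\subseteq A$ choose $a_C\Leq_Ca$ with $a_C\da_CN$. If $D\subseteq C$, then $(a_C)^D=a^D$, so Lemma~\ref{contract} gives
\[
d^p_\M(a^D,b^D)\le d^p_N(a_C,b)\le d^p_\M(a^C,p).
\]
Letting $C$ grow, we get $a^D=b^D$ for every finite $D\subseteq A$. So $b\Leq_Aa$ by (ii), and $b\da_AN$ by \eqref{free}. Hence $p\raj N=a^A\raj N$. Every set is contained in such an $N$, so $p=a^A$.
\end{proof}

\begin{thm}\label{main}
For all $a$, $A$ and $B$, we have $a\da_AB$ if and only if $a\da^\e_AB$ for all $\e>0$.
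\end{thm}

\begin{proof}
Suppose $a\da_AB$, and let $N\supseteq AB$ be full. By extension, after moving $N$ over $AB$, we have $a\da_AN$. For each finite $C\subseteq A$ choose $a_C\Leq_Ca$ with $a_C\da_CN$. By Lemma~\ref{contract},
\[
\rho^w_{AB}(a,a_C)\le d^p_N(a,a_C)\le d^p_\M(a^A,a^C).
\]
By Theorem~\ref{limit}(iii), for each $\e>0$ the right side is at most $\e$ for all large enough $C$. So $a\da^\e_AB$.

Conversely, suppose $a\da^\e_AB$ for all $\e>0$, and let $a'\models a^A\raj AB$. Given $\e$, take $C$ and $b$ as in Definition~\ref{def:eps}(ii), with $C$ so large that $d^p_\M(a^C,a^A)\le\e$. Then $b\models a^C\raj AB$, so $d^p_{AB}(b,a')\le\e$. By Lemma~\ref{contract}, also $d^p_{AB}(a,b)\le\e$. As $\e$ was arbitrary, (D3) gives $d^p_{AB}(a,a')=0$. Thus $a\equiv_{AB}a'$, and $a\da_AB$ by (F2).
\end{proof}

Two further results of \cite{HH} are contained in these proofs. The first half of the last proof, with $B=A$, shows that $a\da^\e_CA$ for all large enough finite $C\subseteq A$, which is local character of $\da^\e$. By Theorem~\ref{limit}(ii) and (F1), a Lascar strong type is determined by its restrictions to finite sets.

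\section{Lascar $\e$-splitting}\label{sec:split}

In this section we derive Theorems 6.3 and 6.6 of \cite{HH}. The two estimates follow the ideas of Lemma 6.2 and Theorem 6.6 there.

\begin{definition}[{\cite[Definition 6.1]{HH}}]
Let $C\subseteq D$ be finite. The type $t^g(a/D)$ \emph{Lascar $\e$-splits} over $C$ if for every $\delta>0$ there are $e,e'\in D$ with $\rho_C(e,e')<\delta$ and $d^p_C(ae,ae')>\e$.
\end{definition}

\begin{thm}\label{split}
Let $A\subseteq B$ and $\e>0$.
\begin{itemize}
\item[(i)] If $a\da_AB$, then there is a finite $C\subseteq A$ such that $t^g(a/B)$ has, over every $D\supseteq B$, an extension which does not Lascar $\e$-split over $C$.
\item[(ii)] Suppose that for every $D\supseteq B$ there are a finite $C_0\subseteq A$ and an extension of $t^g(a/B)$ to $D$ which does not Lascar $\e$-split over $C_0$. Then $a\da^\e_AB$.
\end{itemize}
Consequently, $a\da_AB$ if and only if the conclusion of (i) holds for every $\e>0$.
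\end{thm}

\begin{proof}
(i) By (D3), choose $\delta>0$ such that three steps of length at most $\delta$ cover a distance of at most $\e$. By Theorem~\ref{limit}, choose a finite $C\subseteq A$ with $d^p_\M(a^C,a^A)\le\delta$. Given $D\supseteq B$, let $b\models a^A\raj D$ and $b'\models a^C\raj D$. Then $b\equiv_Ba$. Suppose $e,e'\in D$ and $\rho_C(e,e')<\delta$. By symmetry, $e\da_Cb'$ and $e'\da_Cb'$, so by Lemma~\ref{contract},
\[
d^p_C(b'e,b'e')\le d^p_\M(e^C,(e')^C)=\rho_C(e,e')<\delta.
\]
Both $d^p_C(be,b'e)$ and $d^p_C(b'e',be')$ are at most $d^p_D(b,b')\le\delta$. Hence $d^p_C(be,be')\le\e$, and $t^g(b/D)$ is the required extension.

(ii) Apply the assumption to a full $N\supseteq B$. After moving $N$ over $B$, the type $t^g(a/N)$ does not Lascar $\e$-split over some finite $C_0\subseteq A$. Let $C$ be finite with $C_0\subseteq C\subseteq A$, and choose $a_C\Leq_Ca$ with $a_C\da_CN$.

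Given $e\in N$, let $e'\in N$ realise $e^C\raj Cae$. Then $e'\Leq_Ce$, since this relation depends only on the type of $e'$ over $Ce$. So $\rho_{C_0}(e,e')=0$ by (F1) and Lemma~\ref{contract}, and therefore $d^p(ae,ae')\le\e$. By Lemma~\ref{swap}, $ae'\equiv a_Ce$. As $e\in N$ was arbitrary, $\rho^w_B(a,a_C)\le d^p_N(a,a_C)\le\e$. Thus $a\da^\e_AB$.

The last statement follows from (i), (ii) and Theorem~\ref{main}.
\end{proof}

The last statement is \cite[Theorem 6.3]{HH}. Part (ii) is \cite[Theorem 6.6]{HH}, and shows that the number $\delta$ in that theorem can be taken to be $\e$ itself.

\begin{thebibliography}{9}

\bibitem{BY05} I.~Ben Yaacov, \emph{Uncountable dense categoricity in cats}, J. Symbolic Logic \textbf{70} (2005), 829--860.

\bibitem{BY06} I.~Ben Yaacov, \emph{On supersimplicity and lovely pairs of cats}, J. Symbolic Logic \textbf{71} (2006), 763--776; arXiv:0902.0118.

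\bibitem{HH12} \AA.~Hirvonen and T.~Hyttinen, \emph{Metric abstract elementary classes with perturbations}, Fund. Math. \textbf{217} (2012), 123--170.

\bibitem{HH} \AA.~Hirvonen and T.~Hyttinen, \emph{Measuring dependence in metric abstract elementary classes with perturbations}, J. Symbolic Logic \textbf{82} (2017); arXiv:1311.3806. Statement numbers refer to the arXiv version.

\bibitem{HS} T.~Hyttinen and S.~Shelah, \emph{Strong splitting in stable homogeneous models}, Ann. Pure Appl. Logic \textbf{103} (2000), 201--228; arXiv:math/9911229. Statement numbers refer to the arXiv version.

\bibitem{Sh} S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, second edition, North-Holland, Amsterdam, 1990.

\end{thebibliography}

\end{document}
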